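\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}

\title[A short proof of Ho's kissing bound]%
{A short proof of Ho's lower bound for the\\ kissing number in 19 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ho's theorem that $11948$ nonoverlapping unit spheres can touch
a unit sphere in $\mathbb R^{19}$. By the odd-sign construction of Cohn and Li, it is
enough to find 1280 words of the extended binary Golay code that remain at distance at
least 5 after five coordinates are deleted. We take the words with at most one nonzero
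entry in the first four deleted coordinates. There are $5\cdot256=1280$ of them, and the
deletion lowers each of their distances by at most 3. We also verify the kissing
configuration in full. The proof uses only the basic properties of the Golay code, and
needs no generator matrix, enumeration, or computer search.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The kissing number $k(n)$ records how many nonoverlapping unit spheres can be tangent to
one unit sphere in $\mathbb R^n$. After rescaling, it is the maximum number of vectors of
squared length $8$ in $\mathbb R^n$ such that any two have inner product at most $4$. We
refer to \cite{ConwaySloane} for background and for the classical configurations obtained
from lattices and codes.

In dimension $19$, the classical configuration has $10668$ points. Cohn and Li
\cite{CohnLi} reversed a parity condition on its signs, which makes room for one further
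point for each word of a distance-5 code inside the 5-punctured extended Golay code. A
linear code with $1024$ words gave them $k(19)\ge11692$. Ho \cite{Ho} then found a
nonlinear code with $1280$ words. His proof identifies an explicitly generated code with
the punctured Golay code, enumerates its $4096$ words to list those of weights $3$ and
$4$, and divides their span by a 6-dimensional subcode first found by computer. The
quotient carries a Clebsch graph, and an independent set in that graph is lifted in two
stages to the required code.

We show that a code of the same size can be read off directly from the deleted
coordinates. The result is a short proof of Ho's theorem.

\begin{theorem}[Ho]\label{thm:main}
We have
\[
  k(19)\ge11948.
\]
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We fix five of the 24 coordinates of the Golay code and count the 78 words of
weight $8$ that avoid them (Section~\ref{sec:golay}).
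\item We select the Golay words having weight at most $1$ on four of these five
coordinates. Two selected words differ in at most $2+1=3$ of the five, and so in at least
$8-3=5$ of the other nineteen (Section~\ref{sec:code}).
\item We form the Cohn--Li vectors from the words in (1) and (2) and check their inner
products (Section~\ref{sec:kissing}).
\end{enumerate}

The advantage over a linear code is visible in step (2). Each pattern on the five
coordinates is shared by $128$ Golay words, and we may allow any family of patterns whose
pairwise distances are at most $3$. Requiring two coordinates to vanish allows $8$
patterns and gives a linear code of size $1024$. Our rule allows $10$ patterns and gives
$1280$.

Step (2) takes the place of Sections~2--4 of \cite{Ho}, and it is our contribution to the
proof. The device behind it, keeping the words of small weight on a few coordinates and
then deleting those coordinates, is classical. It is how the Nordstrom--Robinson code is
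extracted from the Golay code \cite[Ch.~2, \S8]{MacWilliamsSloane}; see also
\cite{Goethals,SloaneReddyChen}. The count in step (1) is standard. Step (3) is due to
Cohn and Li \cite[\S2]{CohnLi}, and we include it to make the proof self-contained.
Section~\ref{sec:why}, which is not needed for Theorem~\ref{thm:main}, relates our code to
Ho's and shows that no larger choice of Golay words is possible.

\section{The ambient Golay code}\label{sec:golay}

Binary words will be regarded as subsets of their coordinate set. Let $G\le\F_2^{24}$ be
the extended binary Golay code, and call its words of weight $8$ \emph{octads}. The only
results we quote are the following two textbook facts
\cite[Ch.~2, \S6]{MacWilliamsSloane}.
\begin{enumerate}
\item[(G1)] The code $G$ is self-dual, of dimension $12$ and minimum distance $8$.
\item[(G2)] Every set of five coordinates lies in exactly one octad.
\end{enumerate}
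In particular, any two words of $G$ meet in an even number of coordinates, and distinct
octads meet in at most four. Put
\[
  T\coloneqq\{20,21,22,23\},\qquad J\coloneqq T\cup\{24\}.
\]

\begin{lemma}\label{lem:octads}
Exactly $78$ octads are disjoint from $J$.
\end{lemma}

\begin{proof}
By (G2), a set of $i\le5$ coordinates lies in $\binom{24-i}{5-i}/\binom{8-i}{5-i}$
octads. For $i=0,\dots,5$ these numbers are $759$, $253$, $77$, $21$, $5$, $1$. By
inclusion--exclusion, the number of octads avoiding $J$ is
\[
  759-5\cdot253+10\cdot77-10\cdot21+5\cdot5-1=78.\qedhere
\]
\end{proof}

\section{Selecting a 1280-word code}\label{sec:code}

\begin{proposition}\label{prop:code}
The set
\[
  A\coloneqq\{c\in G:|c\cap T|\le1\}
\]
has $1280$ elements, and any two of them differ in at least five of the coordinates
$1,\dots,19$.
\end{proposition}

\begin{proof}
The restriction map $G\to\F_2^T$ is onto. Otherwise some nonzero word supported in $T$
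would lie in $G^\perp=G$, although its weight is at most $4$. Each pattern on $T$
therefore occurs in $2^{12-4}=256$ words of $G$. Five patterns have weight at most $1$,
so $|A|=5\cdot256=1280$.

Two distinct words of $A$ differ in at least eight coordinates. At most two of these lie
in $T$, so at most three lie in $J$. At least five remain.
\end{proof}

\section{Consequence for the kissing number}\label{sec:kissing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a\coloneqq\sqrt{8/19}$, and note that $a<\sqrt{8/18}=2/3$. Following Cohn and Li,
we define three families of vectors of squared length $8$ in $\mathbb R^{19}$.
\begin{itemize}
\item $X$ consists of the vectors with two entries $\pm2$ and all other entries $0$.
Thus $|X|=4\binom{19}{2}=684$.
\item $Y$ consists of the vectors with entries $\pm1$ on an octad disjoint from $J$,
entries $0$ elsewhere, and an odd number of minus signs. By Lemma~\ref{lem:octads},
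$|Y|=78\cdot2^7=9984$.
\item $Z$ consists of the vectors
$v(c)\coloneqq a\bigl((-1)^{c_1},\dots,(-1)^{c_{19}}\bigr)$ with $c\in A$. By
Proposition~\ref{prop:code}, $|Z|=1280$.
\end{itemize}
The families are disjoint, since their vectors have supports of sizes $2$, $8$, and $19$.
We check that any two distinct vectors have inner product at most $4$.

\smallskip
\emph{Two vectors of $X$.} If the supports are equal, the inner product is $0$ or $-8$.
If not, the supports share at most one coordinate, and the inner product is at most $4$.

\emph{A vector of $X$ and a vector of $Y\cup Z$.} The second vector has entries of
absolute value at most $1$, so the inner product is at most $2+2=4$.

\emph{Two vectors of $Y$.} If the octads are different, they share at most four
coordinates, and the inner product is at most $4$. If the octads are equal, the parity
condition forces at least two signs to differ, and the inner product is at most $6-2=4$.

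\emph{A vector $y\in Y$ and a vector $v(c)\in Z$.} Let $O$ be the octad supporting $y$.
Since $|c\cap O|$ is even and $y$ has an odd number of minus signs, the eight signs
$(-1)^{c_i}y_i$ with $i\in O$ have product $-1$. At least one of them is therefore
negative, and $\langle y,v(c)\rangle\le(7-1)a<4$.

\emph{Two vectors of $Z$.} By Proposition~\ref{prop:code}, they differ in at least five
signs, so the inner product is at most $(14-5)a^2<4$.

\smallskip
It follows that
\[
  k(19)\ge684+9984+1280=11948.\qedhere
\]
\end{proof}

\section{Why both constructions stop at 1280}\label{sec:why}

\subsection{Comparison with Ho's quotient}
In the notation of \cite[\S\S2--3]{Ho}, the subcode $M$ is spanned by $m_1,\dots,m_6$,
and the classes of $s_1,\dots,s_4$ form a basis of the quotient $K/M$. The matrix $P$
displayed there extends these words to Golay words. On $T$, the extension of each $m_i$
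vanishes, while the extensions of $s_1,s_2,s_3,s_4$ and of their sum read
\[
  1111,\qquad0111,\qquad1011,\qquad1101,\qquad1110.
\]
Up to a change of basis, Ho's quotient map is thus restriction to $T$, and his
five-element independent set is the Hamming ball of radius $1$ about $1111$. Restriction
to $T$ is defined on all of $G$, and the distance bound follows from the diameter of the
ball. This is why Proposition~\ref{prop:code} needs neither $K$ nor $M$, nor any
knowledge of the low-weight words.

\subsection{Optimality of the code}
The Clebsch graph, which Ho uses as a quotient, also occurs as a subgraph of his graph of
forbidden differences. This yields a matching upper bound for the code, though of course
not for $k(19)$.

\begin{proposition}\label{prop:optimal}
If any two distinct words of a set $B\subseteq G$ differ in at least five of the
coordinates $1,\dots,19$, then $|B|\le1280$.
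\end{proposition}

\begin{proof}
Write $J=\{j_1,\dots,j_5\}$, and let $O$ be the octad containing $J$. Say that an octad
has \emph{type $i$} if it meets $O$ exactly in $J\setminus\{j_i\}$, and call its four
coordinates outside $O$ its \emph{line}. By (G2), the lines of a given type partition the
16 coordinates outside $O$, so there are four of them. Two octads of different types
share three coordinates of $O$, and hence exactly four in all. Their lines therefore meet
in exactly one coordinate.

Choose octads $h_1,h_2,h_3$ of types $1,2,3$ so that the third line avoids the
intersection of the first two. Then $w=h_1+h_2+h_3$ meets $O$ in $\{j_4,j_5\}$ and has
six coordinates outside $O$. An octad of type $4$ meets $w$ once inside $O$, so its line
contains an odd number of these six. Four positive odd numbers with sum $6$ must be
$3,1,1,1$. Let $h_4$ be the octad of type $4$ whose line contains three, and put
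$h_5=w+h_4$. Then $h_5$ meets $O$ in $J\setminus\{j_5\}$ and has four coordinates outside
$O$. Thus $h_1+\dots+h_5=0$, and each $h_i$ has only four coordinates outside $J$. In
particular, no $h_i$ is a difference of two words of $B$.

The words $h_1,\dots,h_4$ are independent, because their restrictions to $J$ are. Their
span $H$ consists of $0$, the five words $h_i$, and the ten words $h_i+h_j$ with $i<j$.
If $x\in B$, every other word of $B$ in $x+H$ must have the form $x+h_i+h_j$. No two of
the pairs $\{i,j\}$ that occur are disjoint, since the corresponding words would differ
by the remaining $h_\ell$. Pairwise intersecting edges on five vertices form a star or a
triangle, so at most four pairs occur. Each of the $256$ cosets of $H$ in $G$ therefore
contains at most five words of $B$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CohnLi}
H.~Cohn and A.~Li, \emph{Improved kissing numbers in seventeen through twenty-one
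dimensions}, preprint, 2024, arXiv:2411.04916.

\bibitem{ConwaySloane}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third
edition, Springer, New York, 1999.

\bibitem{Goethals}
J.-M. Goethals, \emph{On the Golay perfect binary code}, J. Combin. Theory Ser. A
\textbf{11} (1971), 178--186.

\bibitem{Ho}
B.~S. Ho, \emph{A new lower bound for the kissing number in 19 dimensions}, preprint,
2026, arXiv:2603.10425.

\bibitem{MacWilliamsSloane}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes},
North-Holland, Amsterdam, 1977.

\bibitem{SloaneReddyChen}
N.~J.~A. Sloane, S.~M. Reddy, and C.-L. Chen, \emph{New binary codes}, IEEE Trans.
Inform. Theory \textbf{18} (1972), 503--510.

\end{thebibliography}

\end{document}
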